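\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\KL}{\mathrm D}
\newcommand{\HH}{\mathrm H}
\newcommand{\II}{\mathrm I}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fine}{\operatorname{fine}}
\newcommand{\coarse}{\operatorname{coarse}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\one}{\mathbf 1}
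\newcommand{\bs}{\mathbf s}

\title[The mixing time of random Feistel networks]{Random Feistel networks mix\\ in the optimal order of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the balanced Feistel network on $N^2$ points with independent, uniformly random round functions. Its classical security proofs concern fewer than $N$ inputs, and counting shows that $(2-o(1))N$ rounds are needed to randomize the whole permutation. We prove that $O(N)$ rounds suffice, so that the total variation mixing time on the alternating group is $\Theta(N)$. More generally, $\Theta(q/N)$ rounds are necessary and sufficient to randomize $q$ random inputs, as soon as $q/N$ exceeds a fixed power of $\log N$. The proof rests on a lower bound for the entropy produced by four rounds from an arbitrary initial law.
\end{abstract}

\maketitle

\section{Introduction}

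\subsection{Model}
Let $A=\mathbb F_2^m$, $N=2^m$, $\Omega=A\times A$ and $n=N^2$. The \emph{Feistel round} associated with a function $f\colon A\to A$ is the permutation
\[
(x,y)\longmapsto (y,\,x+f(y))
\]
of $\Omega$. We write $\Phi_r$ for the composition of $r$ rounds whose functions are independent and uniformly distributed. Every round is an even permutation when $m\ge2$, so we set
\[
d(r):=\|\law(\Phi_r)-\unif(\Alt(\Omega))\|_\tv,
\qquad
t_{\rm mix}(\varepsilon):=\min\{r\colon d(r)\le\varepsilon\}.
\]
A round has entropy $N\log N$, and a uniform even permutation has entropy $(2+o(1))N^2\log N$. The ratio $2N$ is therefore an asymptotic lower bound on the mixing time. The question addressed here is whether this bound has the right order.

The same question arises for a part of the permutation. For $S\subset\Omega$, let $U_S$ be the uniform law on injections $S\to\Omega$, and let
\[
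d_S(r):=\|\law(\Phi_r|_S)-U_S\|_\tv .
\]
This is the best advantage of a computationally unbounded observer who sees the encryptions of the plaintexts in $S$. It is non-increasing in $r$ and non-decreasing in $S$. We call $S$ a \emph{deck} and its elements \emph{cards}.

Throughout, $\ell:=\log N$, and $N$ is assumed large enough. The letters $c,C$ denote positive absolute constants which may change from line to line.

\subsection{Results}
Our main result determines the order of the mixing time.

\begin{theorem}[Mixing of the whole permutation]\label{th:main}
There is an absolute integer $C$ such that $d(r)\le 2^{-\lfloor r/(CN)\rfloor}$ for all $r$. For every fixed $\varepsilon\in(0,1)$,
\[
(2-o(1))\,N\ \le\ t_{\rm mix}(\varepsilon)\ \le\ C\lceil\log_2(1/\varepsilon)\rceil\,N .
\]
\end{theorem}

We deduce the upper bound from a statement about arbitrary decks in which a small fraction of the cards is hidden.

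\begin{theorem}[Mixing of most of a deck]\label{th:deck}
For every $\varepsilon\in(0,1)$ there is $C_\varepsilon<\infty$ with the following property. Let $S\subset\Omega$ satisfy $|S|\le 0.9\,n$, and let $T$ be obtained from $S$ by deleting each card independently with probability $\varepsilon$. Then
\[
r\ge C_\varepsilon\Big(\frac{|S|}{N}+\ell^{C}\Big)
\quad\Longrightarrow\quad
\EE\, d_T(r)\le\varepsilon .
\]
\end{theorem}

This also gives the trade-off between rounds and data for known-plaintext attacks.

\begin{corollary}[Random plaintexts]\label{cor:kpa}
Fix $\varepsilon\in(0,1)$, let $1\le q\le n-2$, and let $T$ be a uniform $q$-subset of $\Omega$. If $r\le(2-\varepsilon)q/N$, then $d_T(r)=1-o(1)$. If $r\ge C_\varepsilon(q/N+\ell^C)$, then $\EE\,d_T(r)\le\varepsilon$.
\end{corollary}

We do not identify the leading constant, and we do not prove cutoff. We also leave open whether the deletion in Theorem \ref{th:deck} can be dispensed with when $|S|=o(n)$.

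\subsection{Proof outline}
Let $\cD$ be the relative entropy of a deck of $q$ cards with respect to the uniform law. Initially $\cD\asymp q\ell$. Halving $\cD$ every $O(q/N)$ rounds would lose a logarithmic factor in the end. We show that the time needed to halve $\cD$ decreases along with $\cD$, fast enough for these times to be summable.

Group the columns of $\Omega$ into $N/2$ pairs, which we call \emph{ladders}. One round exchanges the two ends of each rung according to a fair coin. The next one slides one side of each ladder by a uniform element of $A$. The entropy produced is at least the information that the output carries about these slides.

If the slide of a ladder is hard to recover, then the arrangement of its cards is almost invariant under many slides. Because of the coins, it is then almost invariant under independent local permutations all along the ladder. Its relative entropy must therefore be carried by the positions of the cards modulo a subspace of small codimension. However, the preceding rounds scatter the positions so well that such a quotient carries little relative entropy. Hence many slides can be partly recovered.

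The resulting inequality is useful when $\cD$ is not too sensitive to the deletion of one card. We arrange this by deleting a small random fraction of the deck at each stage. A Fourier estimate finally passes from five sixths of the cards to the whole permutation.

\subsection{Related work}
Luby and Rackoff \cite{LR} proved that a bounded number of rounds withstands $o(\sqrt N)$ queries. This range was extended to $N^{1-\varepsilon}$ and then to $o(N)$ queries; see Maurer and Pietrzak \cite{MP}, Patarin \cite{P03,P04}, and Hoang and Rogaway \cite{HR}. As recalled in \cite{P03}, no bounded number of rounds withstands more than $O(N)$ queries from an unbounded adversary. Larger values of $q$ matter for encryption on small domains, where much of the codebook may be available \cite{DV}. Even and Goldreich \cite{EG} showed that Feistel rounds generate the alternating group. We are not aware of an earlier proof that $O(N)$ random rounds mix it.

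Two neighbouring shuffles are better understood. If rows and columns are permuted uniformly, rather than translated, a bounded number of rounds suffices, by H{\aa}stad \cite{H}. The maximally unbalanced Feistel network is the Thorp shuffle. Morris \cite{M} analysed it by an entropy method, and the optimal order of its mixing time was recently obtained in \cite{O}. In the Thorp shuffle a coin moves two cards, whereas here one value of a round function moves $N$ cards.

We borrow the following ideas. Comparing card-by-card conditional laws with their averages over local swaps comes from \cite{M}. Averaging the sensitivity to one card over a deletion rate is the area theorem of coding theory, as used in \cite{K+}. Lemma \ref{lm:hyper} is an entropic form of the hypercontractivity of Ahlswede and G\'acs \cite{AG}. The passage from large marginals to the full permutation in Section \ref{sec:upper} is the argument of \cite{O}, which we reproduce for even permutations. The new ingredient is Proposition \ref{pr:main}.

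\section{Entropy production in four rounds}

\subsection{The main inequality}
We write $\HH$, $\II$ and $\KL(\cdot\|\cdot)$ for entropy, mutual information and relative entropy. An event holds \emph{with overwhelming probability} if it fails with probability at most $e^{-c\ell^2}$. This property is preserved by intersections of $N^{O(1)}$ events.

Let $S$ be a deck and let $X=(X_a)_{a\in S}$ be a random injection $S\to\Omega$ with law $\mu$. Let $\mu K$ be its law after four independent rounds. For $a\in S$, write $X_{-a}=(X_{a'})_{a'\ne a}$, and let $\Omega_a$ be the set of points not occupied by $X_{-a}$. Put
\[
e_a:=\KL\big(\law(X_a\mid X_{-a})\,\big\|\,\unif(\Omega_a)\big).
\]
The three quantities of interest are
\[
\cD(\mu):=\KL(\mu\|U_S),\qquad
\cE(\mu):=\sum_{a\in S}\EE\, e_a,\qquad
\cG(\mu):=\cD(\mu)-\cD(\mu K).
\]

\begin{proposition}\label{pr:main}
Assume that $|S|\le q\le0.9\,n$ and that $\mu\le e^{\Lambda}U_S$ for some $\Lambda\ge1$. Then, for every $\Theta>0$ and every integer $0\le\lambda\le m/10$,
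\[
c\,\cD\ \le\
\Big(\frac{\Theta}{(\lambda+1)N}+qN^{-5/4}+\ell^{C}\Big)\cG
+\lambda\Big(\frac{\cE}{\ell}+qN^{-1/2}\Big)
+\Lambda\sqrt{\frac{\cE}{\Theta}}+N^{-10}.
\]
\end{proposition}

The rest of this section proves the proposition. We may assume $|S|=q$. We use the function $\varphi(z):=z\log z-z+1$, which satisfies $\varphi(z)\ge(\sqrt z-1)^2$. In particular $\|\sqrt p-\sqrt{p'}\|_2^2\le\KL(p\|p')$ for probability vectors $p,p'$.

\subsection{Ladders}
Two consecutive rounds amount to a \emph{row shift} $(x,y)\mapsto(x+f(y),y)$ followed by a \emph{column shift} $(x,y)\mapsto(x,y+f'(x))$.

Fix $b\in A\setminus\{0\}$, and representatives $x_1,\dots,x_{N/2}$ of the cosets of $\{0,b\}$. The $i$th \emph{ladder} is
\[
L_i:=\{x_i,x_i+b\}\times A,
\]
and its \emph{rungs} are the pairs $\{x_i,x_i+b\}\times\{y\}$. For a subspace $B\le A$, the \emph{$B$-cells} are the sets $\{x_i,x_i+b\}\times(y+B)$. Such a cell is \emph{large} if $\codim B\le m/10$. Ladders are themselves large cells.

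A vector $\delta\in\{0,1\}^A$ acts on $\Omega$ by $(x,y)\mapsto(x+\delta(y)b,y)$. For $t=(t_i)\in A^{N/2}$, let $\sigma_t$ map $(x_i,y)$ to $(x_i,y+t_i)$ and fix the points $(x_i+b,y)$. Adding an independent function to a uniform one leaves it uniform. Hence four rounds have the law of
\begin{equation}\label{eq:four}
\kappa\circ\sigma_t\circ\delta\circ\pi .
\end{equation}
Here $\pi$ is the composition of a uniform row shift, column shift and row shift, $\kappa$ is a uniform column shift, and $\delta,t$ are uniform. All of these, and $X$, are independent.

\begin{lemma}[Sampling]\label{lm:sample}
The permutation $\pi$ has the following properties.
\begin{enumerate}
\item[(i)] Two distinct points are sent to the same ladder with probability between $1/N$ and $3/N$.
\item[(ii)] Let $F\colon\Omega\to[0,N^{1/8}]$. With overwhelming probability, the average of $F\circ\pi^{-1}$ over every large cell is within $N^{-1/4}$ of the average of $F$ over $\Omega$.
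\item[(iii)] Let $F\colon\Omega\to[0,1]$. With overwhelming probability, the sum of $F\circ\pi^{-1}$ over every ladder is at most $\frac4N\sum_\Omega F+\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the first row shift. After the column shift, two distinct points share a row with probability at most $1/N$. If they do not, the last shift sends them to the same ladder with probability $2/N$. This gives (i).

After the column shift, a given row holds one uniform point from each column, independently. By Hoeffding's inequality \cite{Ho}, with overwhelming probability all row averages of the transported function are within $N^{-1/4}/2$ of its global average. Given the first two shifts, the last one fills the rungs of a given ladder independently, each with a uniform rung of the same row. A large cell has at least $N^{9/10}$ rungs. Its average therefore deviates from its conditional mean by more than $N^{-1/4}/2$ with probability at most $2\exp(-N^{3/20}/2)$. There are at most $N^22^{m^2}$ cells, and (ii) follows.

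Finally, a sum $\Sigma$ of independent $[0,1]$-valued variables satisfies $\EE e^\Sigma\le e^{2\EE\Sigma}$, whence
\begin{equation}\label{eq:chernoff}
\PP(\Sigma\ge2\EE\Sigma+u)\le e^{-u}.
\end{equation}
Apply this, given the first two shifts, to half the sum over a ladder. That half-sum has mean $\frac1N\sum_\Omega F$, which proves (iii).
\end{proof}

\subsection{Sequential exposure}
Set $Y:=\pi X$. We first reveal $\pi$ and, for each card, the ladder containing it under $Y$. We then treat $L_1,L_2,\dots$ in turn, revealing the positions of their cards one at a time in a uniformly random order.

Let $\cH_k$ be the information available before step $k\in\{1,\dots,q\}$, and let $\cH_{q+1}$ be the final information. At step $k$, let $R_k$ be the set of unrevealed cards in the current ladder. Let $V_k$ be the set of points of that ladder not occupied by revealed cards, and put $u_k:=\unif(V_k)$. A card is chosen uniformly in $R_k$. We denote by $p_k$ the law of its position given $\cH_k$ and this choice, and we set
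\[
\Delta_k:=\KL(p_k\|u_k)\le\log(2N).
\]

\begin{lemma}\label{lm:fraction}
We have $c\,\cD\le\EE\sum_k\Delta_k$.
\end{lemma}

\begin{proof}
First let $V\subset\Omega$ satisfy $|V|\ge n/10$. Let $u=\unif(V)$, and let $p=fu$ be a probability on $V$. For $z\in V$, let $\bar f(z)$ be the average of $f$ over those points of $V$ that $\pi$ sends to the same ladder as $z$. The part of $\KL(p\|u)$ lost by recording only the ladder has mean
\[
J:=\EE\sum_{z\in V}u(z)\,\bar f(z)\,\varphi\big(f(z)/\bar f(z)\big).
\]
We claim that
\begin{equation}\label{eq:J}
J\ge c\,\KL(p\|u).
\end{equation}
A ladder has $2N$ points, so Lemma \ref{lm:sample}(i) gives
\[
J\ge\EE\sum_zu(z)\Big(\sqrt{f(z)}-\sqrt{\bar f(z)}\Big)^2
\ge\frac1{4N^2|V|}\sum_{z,z'\in V}\Big(\sqrt{f(z)}-\sqrt{f(z')}\Big)^2
\ge c\sum_zu(z)\big(\sqrt{f(z)}-1\big)^2 .
\]
Next, fix $z$. By Lemma \ref{lm:sample}(i) and Markov's inequality, the other points sent to its ladder have total $f$-value at most $9N$ with probability at least $2/3$. By (ii), with overwhelming probability this ladder receives at least $N/10$ points of $V$. Since $f\le N^2$, we get $\bar f(z)\le10\sqrt{f(z)}+90$ with probability at least $1/2$. For a large absolute constant $C_0$, it follows that
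\[
J\ge c\sum_zu(z)\varphi(f(z))\one_{\{f(z)\ge C_0\}}.
\]
On $[0,C_0]$ we have $\varphi(w)\le C(\sqrt w-1)^2$. The two lower bounds on $J$ thus prove \eqref{eq:J}.

Now number the cards, and let $\iota_a$ be the index of the ladder containing $Y_a$. By the chain rule, $\cD-\EE\sum_k\Delta_k$ is the mean over $\pi$ of the relative entropy between the laws of $(\iota_a)$ under $\mu$ and under $U_S$. Expand this relative entropy card by card. Under $U_S$, the law of $\iota_a$ given $X_{<a}$ depends only on $\iota_{<a}$. By convexity, conditioning on $X_{<a}$ instead of $\iota_{<a}$ can therefore only increase the $a$th term. Applying \eqref{eq:J} to $\law(X_a\mid X_{<a})$ bounds the sum by $(1-c)\cD$.
\end{proof}

We next split $\cG$ among the ladders. Let $\nu$ be a law on the injections of a set of cards into one ladder. Take independent variables $Y^\circ\sim\nu$, $\delta$ uniform and $t$ uniform in $A$. Let $\sigma_t$ slide the first side of this ladder by $t$, and define
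\[
g(\nu):=\II(t\,;\,\sigma_t\delta Y^\circ\mid\delta).
\]
Let $\cF_i$ be generated by $\pi$, the ladders of all the cards, and the positions of the cards in $L_1,\dots,L_{i-1}$. Let $\nu_i$ be the conditional law, given $\cF_i$, of the positions of the cards in $L_i$.

\begin{lemma}\label{lm:split}
We have $\sum_i\EE\, g(\nu_i)\le\cG$.
\end{lemma}

\begin{proof}
Let $Z=\sigma_t\delta Y$. By \eqref{eq:four},
\[
\cG\ge\HH(Z\mid\pi,\delta)-\HH(X)=\II(t;Z\mid\pi,\delta)=\sum_i\II(t_i;Z\mid\pi,\delta,t_{<i}).
\]
Both $\delta$ and $\sigma_t$ preserve the ladders, so $\cF_i$ is determined by $(Z,\pi,\delta,t_{<i})$. Moreover, $(\pi,Y)$ is independent of $(\delta,t)$. The $i$th term is thus at least the information about $t_i$ carried by the part of $Z$ lying in $L_i$, given $\cF_i$ and $\delta$. This information is $\EE\, g(\nu_i)$.
\end{proof}

\subsection{A single ladder}
We now describe the laws $\nu$ for which $g(\nu)$ is small. Call a law on a product of two finite sets \emph{connected} if the edges in its support form a connected bipartite graph. Superscripts denote the two marginals.

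\begin{lemma}\label{lm:hyper}
Given a finite list of connected laws, there is $c>0$ such that every product $\omega$ of laws from the list satisfies
\[
\KL(\rho^1\|\omega^1)+\KL(\rho^2\|\omega^2)\le(2-c)\,\KL(\rho\|\omega)
\qquad\text{for all laws }\rho .
\]
\end{lemma}

\begin{proof}
Consider a single factor and $\rho\ll\omega$. Data processing gives the inequality with constant $2$. Equality forces $d\rho/d\omega$ to be a function of the first coordinate and also a function of the second, hence to be constant. The same strictness holds for the quadratic forms that approximate the three relative entropies near $\omega$. Compactness yields $c>0$.

For a product, expand $\KL(\rho\|\omega)$ by the chain rule and apply the one-factor inequality to each term. In each of the resulting marginal terms, convexity allows us to drop the conditioning on the past of the other coordinate.
\end{proof}

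Fix a ladder $L$, a law $\nu$ as above, and an order on its cards. In this subsection $Y\sim\nu$, and $V_k,u_k,p_k$ refer to the exposure of $Y$ in that order. For $B\le A$, decompose
\[
\KL(p_k\|u_k)=\coarse_B(k)+\fine_B(k),
\qquad
\coarse_B(k):=\sum_{Q}p_k(Q)\log\frac{p_k(Q)}{u_k(Q)},
\]
where $Q$ runs over the $B$-cells of $L$. We say that $V_k$ is \emph{rich} if it contains at least one twentieth of every large cell of $L$.

\begin{lemma}[Structure of a ladder]\label{lm:ladder}
One can couple $Y$ with a random subspace $B\le A$, in a way that does not depend on the order of the cards, so that
\begin{gather}
\EE\codim B\le C g(\nu)+N^{-20},\label{eq:codim}\\
\EE\sum_k\fine_B(k)\,\one_{\{V_k\text{ rich},\ \codim B\le m/10\}}\le\ell^C g(\nu).\label{eq:fine}
\end{gather}
\end{lemma}

\begin{proof}
Write $g=g(\nu)$. For a subspace $P$ of dimension at most $2$, let $\Gamma_P$ be the product of the alternating groups of the $P$-cells of $L$. For a law $\nu'$ on arrangements, let $\Gamma_P\nu'$ be its average under this group, and put
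\[
\Ent_P(\nu'):=\KL(\nu'\|\Gamma_P\nu').
\]
This is the mean relative entropy of $\nu'$, conditioned on the $\Gamma_P$-orbit, with respect to the uniform law on that orbit. We write $\Gamma_s$ and $\Ent_s$ when $P=\{0,s\}$. Note that $\Ent_0=0$.

\smallskip
\emph{Step 1: resampling the slide.}
Let $Z=\sigma_t\delta Y$. Draw $t'$ independently from the conditional law of $t$ given $(Z,\delta)$, and set
\[
s:=t+t',\qquad Y':=\delta\sigma_{t'}Z=\delta\sigma_s\delta\,Y .
\]
The pair $(Y,Y')$ is exchangeable given $s$. Also,
\[
\HH(s\mid Y,\delta)\ge\HH(t'\mid Z,\delta,t)=\ell-g,
\]
and $\delta$ is independent of $Y$. Hence
\begin{equation}\label{eq:post}
\EE\,\KL\big(\law(s\mid Y)\|\unif\big)+\EE\,\KL\big(\law(\delta\mid Y,s)\|\unif\big)\le g .
\end{equation}

Fix $s\ne0$. On each $s$-cell, $\delta\sigma_s\delta$ transposes a point of one rung with a point of the other. For uniform $\delta$, the four possible transpositions are equally likely, independently from cell to cell. Consequently $\delta\sigma_s\delta$ maps each $\Gamma_s$-orbit $O$ onto an orbit $O'$ that does not depend on $\delta$.

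Let $\omega$ be the law of $(y,\delta\sigma_s\delta y)$ for independent uniform $y\in O$ and $\delta$. Its marginals are uniform on $O$ and $O'$, and it is a product over the cells. The factors have finitely many types. They are connected, since the products of two of the four transpositions generate $\Alt(4)$.

Apply Lemma \ref{lm:hyper} to the law of $(Y,Y')$ given $s$ and the orbit of $Y$. Averaging over the orbit and using exchangeability, we obtain, with $\nu^s:=\law(Y\mid s)$,
\[
2\Ent_s(\nu^s)\le(2-c)\Big(\Ent_s(\nu^s)+\EE\big[\KL(\law(\delta\mid Y,s)\|\unif)\bigm| s\big]\Big).
\]
In view of \eqref{eq:post}, this gives
\begin{equation}\label{eq:ents}
\EE\,\Ent_s(\nu^s)\le Cg .
\end{equation}

\smallskip
\emph{Step 2: the subspace.}
Let $w=\lceil\ell^2\rceil$. Given $Y$, draw $\bs=(s_1,\dots,s_w)$ i.i.d.\ from $\theta:=\law(s\mid Y)$, and let $B$ be their span.

As long as the current span has $\theta$-measure less than $3/4$, the next sample enlarges it with probability at least $1/4$. The span can be enlarged at most $m$ times, so $\theta(B)\ge3/4$ with overwhelming probability. On this event, comparing $\theta(B)$ with $2^{-\codim B}$ shows that $\KL(\theta\|\unif)\ge c\codim B$. Thus \eqref{eq:codim} follows from \eqref{eq:post}.

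Conditional independence and \eqref{eq:post} also give
\begin{equation}\label{eq:info}
\II(Y;\bs)\le wg .
\end{equation}
Let $\nu^\bs:=\law(Y\mid\bs)$, and let $O_j$ be the $\Gamma_{s_j}$-orbit of $Y$. Since $(Y,s_j)$ has the law of $(Y,s)$, \eqref{eq:ents} and \eqref{eq:info} yield
\begin{equation}\label{eq:entsj}
\EE\,\Ent_{s_j}(\nu^\bs)=\EE\,\Ent_s(\nu^s)+\II(Y;\bs\mid s_j,O_j)\le(C+w)g .
\end{equation}

\smallskip
\emph{Step 3: from the generators to their span.}
For all $s,s'\in A$ and every law $\nu'$, we claim that
\begin{equation}\label{eq:double}
\Ent_{s+s'}(\nu')\le\Ent_{\langle s,s'\rangle}(\nu')\le C\big(\Ent_s(\nu')+\Ent_{s'}(\nu')\big).
\end{equation}
The first inequality is monotonicity in the group. For the second, we may assume that $P=\langle s,s'\rangle$ is a plane. On a $\Gamma_P$-orbit, let $\omega$ be the law of the pair of orbits $(\Gamma_sy,\Gamma_{s'}y)$ for uniform $y$. This is a product over the $P$-cells. Its factors are connected, because $\Gamma_s$ and $\Gamma_{s'}$ generate $\Alt(8)$ on each cell. Lemma \ref{lm:hyper} and data processing give
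\[
(\Ent_P-\Ent_s)+(\Ent_P-\Ent_{s'})\le(2-c)\Ent_P,
\]
which proves \eqref{eq:double}.

Every element of $B$ is a sum of at most $w$ of the $s_j$. We apply \eqref{eq:double} along a balanced binary tree, of depth $\lceil\log_2w\rceil$. Together with \eqref{eq:entsj}, this yields
\begin{equation}\label{eq:planes}
\EE\max_{P\le B,\ \dim P\le2}\Ent_P(\nu^\bs)\le\ell^Cg .
\end{equation}

\smallskip
\emph{Step 4: one card at a time.}
Given $\bs$ with $\codim B\le m/10$, choose a uniform linearly independent pair $(\alpha,\alpha')$ in $B$, independently of $Y$, and let $P$ be its span. For other values of $\bs$, set $P=\{0\}$.

Let $p_k^\bs$ and $p_k^P$ be the conditional laws of the $k$th position under $\nu^\bs$ and $\Gamma_P\nu^\bs$, given that the earlier positions are those of $Y$. The chain rule gives
\[
\EE\sum_k\KL(p_k^\bs\|p_k)=\II(Y;\bs),
\qquad
\EE\sum_k\KL(p_k^\bs\|p_k^P)=\EE\,\Ent_P(\nu^\bs).
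\]
By \eqref{eq:info}, \eqref{eq:planes} and the triangle inequality,
\begin{equation}\label{eq:hell}
\EE\sum_k\Big\|\sqrt{p_k}-\sqrt{p_k^P}\Big\|_2^2\le\ell^Cg .
\end{equation}
If a $P$-cell contains at least three points of $V_k$, then $p_k^P$ is constant on these points. Indeed, their alternating group is transitive on them and fixes the revealed positions.

Suppose now that $V_k$ is rich and $\codim B\le m/10$, and put $\psi=\sqrt{p_k}$. In a $B$-cell $Q$, at least $|B|/20$ rungs meet $V_k$. Let $z,z'\in V_k\cap Q$ lie on distinct rungs, at heights $y,y'$. With probability at least $c/|B|$, we have $\alpha=y+y'$ and the rung at height $y+\alpha'$ meets $V_k$. In that case $p_k^P(z)=p_k^P(z')$. A $P$-cell has only eight points, so
\[
\frac1{|B|}\sum_Q\ \sum_{\substack{z,z'\in V_k\cap Q\\ \text{on distinct rungs}}}\big(\psi(z)-\psi(z')\big)^2
\le C\,\EE_P\Big\|\psi-\sqrt{p_k^P}\Big\|_2^2 .
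\]
Each inner sum is the Dirichlet form of a complete multipartite graph with parts of size at most two. The spectral gap of its Laplacian is at least $|V_k\cap Q|-2\ge c|B|$. Writing $\bar\psi_Q$ for the average of $\psi$ on $V_k\cap Q$, we deduce that
\[
\sum_Q\sum_{z\in V_k\cap Q}\big(\psi(z)-\bar\psi_Q\big)^2
\le C\,\EE_P\Big\|\psi-\sqrt{p_k^P}\Big\|_2^2 .
\]
The uniform law on at most $2N$ points satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(\psi^2)\le C\ell\operatorname{Var}(\psi)$; see \cite{DS}. Applied in each cell, it bounds $\fine_B(k)$ by $C\ell$ times the last left-hand side. Now \eqref{eq:fine} follows from \eqref{eq:hell}.
\end{proof}

\subsection{Comparison with the last card}
We return to the exposure of the whole deck. The law $p_k$ depends on $\pi$ in an uncontrolled way, so Lemma \ref{lm:sample} does not apply to it. We therefore express it through the laws of $X_a$ given $X_{-a}$, which do not involve $\pi$.

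Let $f_a$ be the density of $\law(X_a\mid X_{-a})$ with respect to $\unif(\Omega_a)$, extended by zero outside $\Omega_a$. Put
\[
f_a^-:=f_a\one_{\{f_a\le N^{1/10}\}},
\qquad
w_a:=\PP\big(f_a(X_a)>N^{1/10}\bigm| X_{-a}\big).
\]
Call $a$ \emph{heavy} if $f_a(X_a)>N^{1/10}$ or $w_a>1/2$. Since $e_a$ is the average of $\varphi(f_a)$ over $\Omega_a$, we have $e_a\ge w_a(\ell/10-1)$. Thus
\begin{equation}\label{eq:heavy}
\PP(a\text{ is heavy}\mid X_{-a})\le2w_a\le40\,e_a/\ell .
\end{equation}

Call $a$ \emph{well sampled} if the conclusion of Lemma \ref{lm:sample}(ii) holds for the three functions $\one_{\Omega_a}$, $f_a^-$ and $\varphi(f_a^-)\one_{\Omega_a}$. This event is determined by $(\pi,X_{-a})$ and has overwhelming probability. Set $\chi_a=0$ if $a$ is well sampled and not heavy, and $\chi_a=1$ otherwise.

Call step $k$ \emph{regular} if $V_k$ is rich and the current ladder has at least $N/10$ points occupied by no card. This event is $\cH_k$-measurable. Applying Lemma \ref{lm:sample}(ii) to the indicator of $\Omega\setminus X(S)$ shows that all steps are regular with overwhelming probability. Finally, $\langle\cdot\rangle_k$ denotes the average over $a\in R_k$.

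\begin{lemma}\label{lm:compare}
If step $k$ is regular and $0\le\lambda\le m/10$ is an integer, then
\begin{align}
\EE[\Delta_k\mid\cH_k]&\le C\,\EE\big[\langle e_a+\ell\chi_a\rangle_k\bigm|\cH_k\big]+CN^{-1/4},\label{eq:A}\\
\EE\Big[\max_{\codim B\le\lambda}\coarse_B(k)\Bigm|\cH_k\Big]&\le C\lambda\Big(\EE\big[\langle\chi_a\rangle_k\bigm|\cH_k\big]+N^{-1/2}\Big).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Let $L$ be the current ladder, $r=|R_k|$ and $h=|V_k|-r\ge N/10$. For $a\in R_k$, let $\tilde u_a$ be uniform on the $h+1$ points of $L\cap\pi\Omega_a$. Define two signed measures on $L$ by
\[
\gamma_a:=\law(Y_a\mid\cH_k)-u_k,
\qquad
\xi_a:=\EE\big[\one_{Y_a}-\tilde u_a\bigm|\cH_k\big].
\]
If the chosen card is $a$, then $p_k-u_k=\gamma_a$. We have
\[
(h+1)\tilde u_a=\one_{V_k}-\sum_{a'\in R_k\setminus\{a\}}\one_{Y_{a'}},
\]
and therefore $(h+1)\xi_a=h\gamma_a+\sum_{a'\in R_k}\gamma_{a'}$. Solving this linear system gives
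\begin{equation}\label{eq:linear}
\gamma_a=\frac{h+1}{h}\Big(\xi_a-\frac1{h+r}\sum_{a'\in R_k}\xi_{a'}\Big).
\end{equation}

Given $\pi$, $X_{-a}$, the event $Y_a\in L$ and the event $\chi_a=0$, the law of $Y_a$ is the probability $\tilde p_a$ on $L$ proportional to $f_a^-\circ\pi^{-1}$. Hence
\begin{equation}\label{eq:xi}
\xi_a=\EE\big[(1-\chi_a)(\tilde p_a-\tilde u_a)+\chi_a(\one_{Y_a}-\tilde u_a)\bigm|\cH_k\big].
\end{equation}

Suppose that $\chi_a=0$. The averages of $\one_{\Omega_a}$ and $f_a^-$ over $\Omega$ are then at least $1/10$ and $1/20$, and the average of $\varphi(f_a^-)\one_{\Omega_a}$ is at most $e_a$. Since $a$ is well sampled, every large cell $Q\subset L$ satisfies
\begin{equation}\label{eq:lightcell}
|\tilde p_a(Q)-\tilde u_a(Q)|\le CN^{-1/4}\,|Q|/|L| .
\end{equation}
For the same reason,
\begin{equation}\label{eq:lightkl}
\KL(\tilde p_a\|\tilde u_a)\le\frac{\tilde u_a\big(\varphi(f_a^-)\circ\pi^{-1}\big)}{\tilde u_a(f_a^-\circ\pi^{-1})}\le C(e_a+N^{-1/4}).
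\end{equation}

For a partition of $L$ into $J$ equal parts $Q$ and a signed measure $\gamma$, put
\[
\Psi(\gamma):=\sum_Q|\gamma(Q)|\log\big(1+J|\gamma(Q)|\big).
\]
This functional is convex and even, and $\Psi(2\gamma)\le4\Psi(\gamma)$. The same holds for a maximum of such functionals. For any of them, \eqref{eq:linear} and \eqref{eq:xi} give
\begin{equation}\label{eq:psi}
\langle\Psi(\gamma_a)\rangle_k\le C\,\EE\Big[\big\langle(1-\chi_a)\Psi(\tilde p_a-\tilde u_a)+\chi_a\Psi(\one_{Y_a}-\tilde u_a)\big\rangle_k\Bigm|\cH_k\Big].
\end{equation}
Note that $\Psi(\one_{Y_a}-\tilde u_a)\le2\log(1+J)$. Moreover, $\varphi(1+z)\asymp|z|\log(1+|z|)$ for $z\ge-1$. Consequently, if $p\ll u$ and the non-zero masses $u(Q)$ are of order $1/J$, then $\Psi(p-u)$ is comparable to the relative entropy between the laws that $p$ and $u$ induce on the partition.

To obtain \eqref{eq:A}, take the partition into points and combine \eqref{eq:psi} with \eqref{eq:lightkl}. The bound \eqref{eq:B} is trivial for $\lambda=0$. For $\lambda\ge1$, take the maximum over the partitions into $B$-cells with $\codim B\le\lambda$. The masses $u_k(Q)$ have the required order because $V_k$ is rich. We have $\log(1+J)\le C\lambda$, and \eqref{eq:lightcell} gives $\Psi(\tilde p_a-\tilde u_a)\le CN^{-1/2}$.
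\end{proof}

\subsection{Proof of Proposition \ref{pr:main}}
For each $i$, use Lemma \ref{lm:ladder} for $\nu_i$ to draw a subspace $B_i$ from $\cF_i$, the arrangement in $L_i$, and fresh randomness. These subspaces are not included in the $\cH_k$. Call $L_i$ \emph{good} if $\codim B_i\le\lambda$, and \emph{bad} otherwise. By \eqref{eq:codim} and Lemma \ref{lm:split},
\begin{equation}\label{eq:bad}
\sum_i\PP(L_i\text{ is bad})\le\frac{C\cG}{\lambda+1}+N^{-19}.
\end{equation}
Set
\[
v_a:=e_a+\ell\,\one_{\{a\text{ is heavy}\}}\in[0,3\ell],
\qquad
M:=\sum_av_a .
\]
These variables are functions of $X$. We have $M\le N^3$, and $\EE M\le41\cE$ by \eqref{eq:heavy}. Let $\tau$ be the first step $k$ at which $\EE[M\mid\cH_k]>\Theta$, with $\tau=\infty$ if there is none.

By Lemma \ref{lm:fraction}, it suffices to bound $\EE\sum_k\Delta_k$. Irregular steps contribute $O(N^{-10})$. The other steps are covered by three cases.

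\medskip
\noindent\textbf{Regular steps in good ladders.}
Decompose $\Delta_k$ according to the subspace $B_i$ of its ladder. By \eqref{eq:fine} and Lemma \ref{lm:split}, the fine parts contribute at most $\ell^C\cG$. Since the next card is uniform in $R_k$,
\[
\EE\sum_k\langle\chi_a\rangle_k=\sum_a\EE\chi_a\le40\,\cE/\ell+N^{-20}.
\]
By \eqref{eq:B}, the coarse parts therefore contribute at most $C\lambda(\cE/\ell+qN^{-1/2})+N^{-10}$.

\medskip
\noindent\textbf{Regular steps in bad ladders, before $\tau$.}
Let $q_i$ be the number of cards in $L_i$, and let $M_i$ be the sum of their weights $v_a$. With overwhelming probability, all cards are well sampled and
\[
q_i\le\frac{4q}N+\ell^2,
\qquad
M_i\le\frac{4M}N+3\ell^3,
\qquad
\sum_{a\in R_k}v_a\le\frac{2|R_k|}{q_i}M_i+3\ell^3
\]
for every $i$ and every step $k$ in $L_i$. The first two bounds come from Lemma \ref{lm:sample}(iii). The third is \eqref{eq:chernoff}, which remains valid for sampling without replacement \cite{Ho}. Call this event $\mathcal W$.

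Put $\Theta':=\min(\Theta,N^3)$. For a regular step $k<\tau$ in $L_i$, the estimate \eqref{eq:A} yields
\[
\EE[\Delta_k\mid\cH_k]\le C\Big(\frac{\Theta'}{Nq_i}+\frac{\ell^3}{|R_k|}+N^{-1/4}+\ell\,\PP(\mathcal W^c\mid\cH_k)\Big).
\]
Given $\cH_k$, the variable $\Delta_k$ depends only on the choice of the next card, and this choice is conditionally independent of whether $L_i$ is bad. We may thus multiply the last bound by $\one_{\{L_i\text{ is bad}\}}$ and sum over the $q_i$ steps in $L_i$. The total contribution is at most
\[
C\Big(\frac{\Theta'}N+\ell^4+qN^{-5/4}\Big)\sum_i\PP(L_i\text{ is bad})+N^{-10}.
\]
By \eqref{eq:bad}, this is bounded by a constant times the sum of the first and last terms in the proposition.

\medskip
\noindent\textbf{Steps from $\tau$ onwards.}
The maximal inequality gives $\beta:=\PP(\tau\le q)\le41\cE/\Theta$. Let $\rho_k$ be the likelihood ratio on $\cH_k$ between the experiments with $X\sim\mu$ and with $X\sim U_S$. Then $\rho_{q+1}\le e^\Lambda$ and
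\[
\EE[\log\rho_{k+1}-\log\rho_k\mid\cH_k]=\EE[\Delta_k\mid\cH_k].
\]
Since $\EE[\one_{\{\tau\le q\}}/\rho_\tau]\le1$, Jensen's inequality gives
\[
\EE\sum_{k\ge\tau}\Delta_k
=\EE\big[\one_{\{\tau\le q\}}(\log\rho_{q+1}-\log\rho_\tau)\big]
\le\beta\Lambda+\beta\log\frac1\beta
\le2\Lambda\sqrt\beta .
\]
Adding the three contributions proves the proposition.\qed

\section{Proof of the lower bounds}\label{sec:lower}
The permutation $\Phi_r$ takes at most $N^{rN}$ values. There are at least $(n/e)^q$ injections of a $q$-set $T$ into $\Omega$. If $r\le(2-\varepsilon)q/N$, it follows that
\[
d_T(r)\ge1-(eN^{-\varepsilon})^q .
\]
In the same way, $d(r)\ge1-2(eN^{-\varepsilon})^n$ for $r\le(2-\varepsilon)N$. This proves the lower bounds in Theorem \ref{th:main} and Corollary \ref{cor:kpa}.

\section{Proof of Theorem \ref{th:deck}}
For a law $\mu$ on the injections of a deck $S$, and for $T\subset S$, let $\mu_T$ be the marginal on $T$. Let $T_p$ denote a random subset of $S$ that retains each card independently with probability $p$. In this section $t$ counts blocks of four rounds.

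\subsection{One stage}

\begin{lemma}\label{lm:stage}
There is an absolute constant $\eta_0\in(0,1/2]$ with the following property. Let $1/N\le\eta\le\eta_0$, $|S|\le q\le0.9\,n$, $\Lambda\ge1$ and $\cD(\mu)\le\Lambda$. Then there is a law $\mu'$ with $\|\mu-\mu'\|_\tv\le\eta$ such that
\[
t\ge\eta^{-20}\Big(\frac{\Lambda}{N\ell}+qN^{-5/4}+\ell^C\Big)
\quad\Longrightarrow\quad
\EE\,\cD\big((\mu'K^t)_{T_{1-\eta}}\big)\le\eta^2\Lambda .
\]
\end{lemma}

\begin{proof}
Under $\mu$, the positive part of $\log(d\mu/dU_S)$ has mean at most $\Lambda+1\le2\Lambda$. Let $\mu'$ be $\mu$ conditioned on this logarithm being at most $2\Lambda/\eta$. Then $\|\mu-\mu'\|_\tv\le\eta$, and the density of $\mu'$ is at most $e^{\Lambda'}$, where $\Lambda':=3\Lambda/\eta$. This density bound is inherited by every marginal of every $\mu'K^j$.

Choose independent uniform $j\in\{0,\dots,t-1\}$ and $p\in[1-\eta,1]$. Let $\bar\cD,\bar\cE,\bar\cG$ be the means of $\cD,\cE,\cG$ evaluated at $(\mu'K^j)_{T_p}$. Telescoping in $j$ gives $\bar\cG\le\Lambda'/t$.

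For any law $\zeta$, the chain rule gives $\cE(\zeta_T)=\sum_{a\in T}\big(\cD(\zeta_T)-\cD(\zeta_{T\setminus\{a\}})\big)$. Therefore
\[
\EE\,\cE(\zeta_{T_p})=p\,\frac{d}{dp}\,\EE\,\cD(\zeta_{T_p}).
\]
Integrating in $p$ shows that $\bar\cE\le\Lambda'/\eta$.

We apply Proposition \ref{pr:main} with $\Lambda'$ in place of $\Lambda$ and with
\[
\Theta:=\eta^{-10}\Lambda,
\qquad
\lambda:=\begin{cases}\lfloor\eta^5\ell\rfloor&\text{if }\Lambda\ge qN^{-1/4},\\ 0&\text{otherwise.}\end{cases}
\]
In both cases,
\[
\frac{\Theta}{(\lambda+1)N}\le\eta^{-15}\Big(\frac\Lambda{N\ell}+qN^{-5/4}\Big),
\qquad
\lambda\,qN^{-1/2}\le\eta^3\Lambda .
\]
After averaging, the term involving $\cG$ is at most $6\eta^4\Lambda$, by our choice of $t$. Furthermore,
\[
\lambda\bar\cE/\ell\le3\eta^3\Lambda,
\qquad
\Lambda'\sqrt{\bar\cE/\Theta}\le6\eta^3\Lambda,
\qquad
N^{-10}\le\eta^3\Lambda .
\]
By concavity of the square root, we conclude that $\bar\cD\le C\eta^3\Lambda\le\eta^2\Lambda$ if $\eta_0$ is small enough. Finally, $\EE\,\cD((\mu'K^j)_{T_p})$ is non-increasing in $j$ and non-decreasing in $p$. Its value at $(j,p)=(t,1-\eta)$ is therefore at most $\bar\cD$.
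\end{proof}

\subsection{Iteration}
Let $q=|S|\ge1$. Define $\epsilon(\Lambda,t,p)$ as the supremum of
\[
\EE\,\big\|(\mu K^t)_{T_p}-U_{T_p}\big\|_\tv
\]
over all decks of size at most $q$ and all laws $\mu$ with $\cD(\mu)\le\Lambda$. Pinsker's inequality gives $\epsilon(\Lambda,0,1)\le\sqrt\Lambda$. For $\Lambda,\eta,t$ as in Lemma \ref{lm:stage}, Markov's inequality over the first deletion gives
\begin{equation}\label{eq:rec}
\epsilon\big(\Lambda,\,t+t',\,(1-\eta)p\big)\le2\eta+\epsilon(\eta\Lambda,t',p).
\end{equation}

Fix $\eta\le\eta_0$ such that $4\eta+\sqrt\eta\le\varepsilon$, and set
\[
\eta_j:=\eta/j^2,
\qquad
\Lambda_1:=2q\ell,
\qquad
\Lambda_{j+1}:=\max(\eta_j\Lambda_j,1).
\]
Every law on the injections of $S$ satisfies $\cD\le\Lambda_1$. Let $J$ be the first index with $\Lambda_J=1$. Then $J=O(\ell)$, so $\eta_j\ge1/N$ for all $j\le J$.

Apply \eqref{eq:rec} successively with $(\Lambda_j,\eta_j)$ for $j=1,\dots,J$, and finish with Pinsker's inequality. The total error is at most $2\sum_j\eta_j+\sqrt{\eta_J}\le\varepsilon$. A given card is deleted with probability at most $\sum_j\eta_j\le\varepsilon$. Since $\Lambda_j\le2^{2-j}q\ell+1$, the number of blocks used is at most
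\[
C\eta^{-20}\sum_{j\le J}j^{40}\Big(\frac{2^{-j}q}N+qN^{-5/4}+\ell^C\Big)
\le C_\varepsilon\Big(\frac qN+\ell^{C}\Big).
\]
Further rounds and further deletions can only decrease the distance. This proves Theorem \ref{th:deck}.\qed

\medskip
We record a consequence. Let $q\le0.85\,n$ and $\varepsilon\le1/40$. Apply the theorem to a uniform set $S$ of size $\min(2q,\lfloor0.9\,n\rfloor)$. By Markov's inequality, at least $q$ cards are retained with probability at least $1/2$. Given its size, the retained set is uniform. By monotonicity, a uniform $q$-set $T$ therefore satisfies
\begin{equation}\label{eq:kpa}
\EE\,d_T(r)\le2\varepsilon
\qquad\text{for }r\ge2C_\varepsilon(q/N+\ell^C).
\end{equation}
This is the upper bound in Corollary \ref{cor:kpa} for $q\le0.85\,n$. For $0.85\,n<q\le n-2$, that bound follows from Theorem \ref{th:main}, because $\Alt(\Omega)$ is $(n-2)$-transitive.

\section{Proof of the upper bound in Theorem \ref{th:main}}\label{sec:upper}
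We follow the transfer argument of \cite{O}. It uses the following fact \cite[Theorem 2.6]{LS}: as $k\to\infty$,
\begin{equation}\label{eq:LS}
\sum_{\dim\rho>1}\frac1{\dim\rho}\longrightarrow0,
\end{equation}
where $\rho$ runs over the irreducible representations of $\Sym(k)$.

Fix $\varepsilon=1/1000$. Apply \eqref{eq:kpa} to the complements of the parts of a uniform partition of $\Omega$ into six sets whose sizes differ by at most one. This provides an integer $r_0=O(N)$ and a partition $\Omega=S_1\cup\dots\cup S_6$ such that
\[
\sum_{j=1}^6d_{\Omega\setminus S_j}(r_0)\le12\varepsilon .
\]
Let $G=\Sym(\Omega)$ and $G_j=\Sym(S_j)$. Specifying the restriction of a permutation to $\Omega\setminus S_j$ amounts to specifying its left $G_j$-coset.

From the law of $\Phi_{r_0}$, discard every $G_j$-coset whose probability exceeds $2|G_j|/|G|$, for $j=1,\dots,6$. The discarded mass is at most $24\varepsilon$. After renormalization we obtain a law $\zeta$ on $\Alt(\Omega)$ satisfying
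\begin{equation}\label{eq:cap}
\|\zeta-\law(\Phi_{r_0})\|_\tv\le24\varepsilon,
\qquad
\zeta(gG_j)\le4|G_j|/|G|\quad\text{for all }g,j .
\end{equation}

Let $\rho$ be an irreducible unitary representation of $G$ of dimension $D$, and write $\hat\zeta(\rho)=\sum_g\zeta(g)\rho(g)$. Each irreducible constituent of the restriction of $\rho$ to $G_1\times\dots\times G_6$ is a tensor product. One of its six factors has dimension at most $D^{1/6}$. Every unit vector is therefore an orthogonal sum $v_1+\dots+v_6$, where $v_j$ lies in the sum of the $G_j$-isotypic components whose type has dimension at most $D^{1/6}$.

Let $W_j$ be the span of $\rho(G_j)v_j$. It is a cyclic $G_j$-module, so it contains an irreducible representation of dimension $D'$ at most $D'$ times. By \eqref{eq:LS},
\[
\dim W_j\le\sum_{\dim\rho'\le D^{1/6}}(\dim\rho')^2\le D^{1/2}\sum_{\rho'}\frac1{\dim\rho'}\le CD^{1/2},
\]
where $\rho'$ runs over the irreducible representations of $G_j$.

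Let $\Pi_g$ be the orthogonal projection onto $\rho(g)W_j$. It depends only on the coset $gG_j$. By Schur's lemma, its uniform average over $G$ is $(\dim W_j/D)\,\mathrm{Id}$. Hence, for every unit vector $u$, \eqref{eq:cap} gives
\[
\big|\langle u,\hat\zeta(\rho)v_j\rangle\big|^2
\le\sum_g\zeta(g)\,\|\Pi_gu\|^2
\le\frac{4\dim W_j}D .
\]
Summing over $j$, we conclude that $\|\hat\zeta(\rho)\|_{\rm op}^2\le CD^{-1/2}$.

The Fourier transforms of $\zeta^{*6}$ and $\unif(\Alt(\Omega))$ agree at the two one-dimensional representations, and the second transform vanishes at all others. The Cauchy--Schwarz inequality, Plancherel's formula and \eqref{eq:LS} now give
\[
4\big\|\zeta^{*6}-\unif(\Alt(\Omega))\big\|_\tv^2
\le\sum_{\dim\rho>1}(\dim\rho)^2\,\|\hat\zeta(\rho)\|_{\rm op}^{12}
\le C\sum_{\dim\rho>1}\frac1{\dim\rho}=o(1).
\]
Thus $d(6r_0)\le144\varepsilon+o(1)\le1/4$. Finally, $2d(r+r')\le2d(r)\cdot2d(r')$ for any random walk on a finite group. It follows that $d(r)\le2^{-\lfloor r/(6r_0)\rfloor}$. Together with Section \ref{sec:lower}, this completes the proof.\qed

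\end{document}
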